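\documentclass[11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Corollary}[Thm]{Corollary}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\normm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}

\title{Stochastic convolutions driven by $\alpha$-stable cylindrical L\'evy processes:
path regularity, Lyapunov functionals and a variation criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $C_0$-semigroups on a Hilbert space for which all stochastic convolutions with a standard symmetric $\alpha$-stable cylindrical noise, $\alpha\in(1,2)$, have c\`adl\`ag paths. They are exactly the semigroups which are quasi-contractive in an equivalent $p$-smooth norm for some $p>\alpha$. In particular, each semigroup has a critical index of stability, and path regularity always fails at this index. For analytic semigroups, the condition holds if and only if the orbits of the adjoint semigroup have bounded $q$-variation for some $q<\alpha/(\alpha-1)$. The proofs rest on a converse to the Lyapunov functional approach and on a self-improvement argument which uses many jump sizes of the noise at once.
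\end{abstract}

\noindent\textbf{\textit{AMS 2020 subject classification:}} 60H15, 60G52, 47D06, 46B03

\section{Introduction}

Mild solutions of stochastic evolution equations are built from stochastic convolutions
\begin{equation}\label{eq:conv}
X_G(t)=\int_0^tS(t-s)G(s)\dd L(s),\qquad t\in[0,T],
\end{equation}
where $S$ is a $C_0$-semigroup on a Hilbert space $H$, the process $G$ is predictable and $L$ is the driving noise. Stopping time arguments for such equations require that $X_G$ has c\`adl\`ag paths and obeys a maximal inequality. Since $X_G$ is in general not a semimartingale, neither property is automatic.

The classical results assume that $S$ is quasi-contractive; see Kotelenez \cite{Ko} and Hausenblas and Seidler \cite{HS}, and Cambronero et al.\ \cite{CCFM} for a recent version with cylindrical noise. Contraction semigroups on Banach spaces with a smooth norm are treated by Zhu, Brze\'zniak and Hausenblas \cite{ZBH} for jump noise, and in the survey by van Neerven and Veraar \cite{NV} for Gaussian noise. Whether any assumption on $S$ is needed was a long-standing problem; see \cite[Question 6.1]{NV}. For Brownian motion, Veraar and van Winden \cite{VW} recently gave counterexamples, one of them with a compact analytic semigroup. This leads to the question of which semigroups do have regular convolutions.

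We answer this question when $L$ is a standard symmetric $\alpha$-stable cylindrical L\'evy process with $\alpha\in(1,2)$. For this noise, Bod\'o, Riedle and T\'ybl \cite{BRT} identified the compensator of the stochastic integral. They used it to estimate the action of the jumps on a Lyapunov functional by $\norm{G}^\alpha$, and they transferred the resulting bounds to mild solutions by means of Yosida operators. Their semigroup is contractive by assumption. Our starting point is that their Lyapunov estimate can be reversed: if all convolutions have bounded paths, then there is a functional which satisfies an estimate of this kind.

We obtain three results. The first holds for an arbitrary $C_0$-semigroup. All convolutions \eqref{eq:conv} have bounded paths if and only if they are c\`adl\`ag and satisfy a maximal inequality of weak type $\alpha$, and this is the case if and only if $S$ is quasi-contractive in an equivalent $p$-smooth norm for some $p$ \emph{strictly larger} than $\alpha$. Thus, regularity for one index $\alpha$ implies regularity for some larger index. The second result makes the condition explicit for analytic semigroups, where it is equivalent to
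\[
\sup_{0\le s_0\le\dots\le s_n\le T}\ \sum_{i=1}^n\norm{S(s_i)^*h-S(s_{i-1})^*h}^q\le C\norm{h}^q
\qquad\text{for some }q<\frac{\alpha}{\alpha-1}.
\]
The third result computes the critical index for multiplication semigroups on Sobolev spaces. Every value in $(1,2)$ occurs. There are also semigroups which are regular for all $\alpha\in(1,2)$, although they are not quasi-contractive for any equivalent scalar product. To our knowledge, no necessary and sufficient condition on $S$ was previously available for stable noise.

The main difficulty is the strict inequality $p>\alpha$. It resembles the theorem of Maurey and Pisier \cite{MP} that a Banach space of stable type $\alpha$ has type $p$ for some $p>\alpha$. Their approach does not transfer. It relies on copies of $\ell_n^\alpha$, which a Hilbert space does not contain, and on submultiplicativity, which is not available because a convolution evaluated at a stopping time is not centred. Instead, we test the Lyapunov estimate at one point against $D$ different jump sizes. By orthogonality, this costs $D^{\alpha/2}$ rather than $D$. We then show that the growth of the functional along a convolution is visible at each of these sizes. The passage from a martingale inequality to a smooth norm is an adaptation of Pisier's renorming argument \cite{Pi}.

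The paper is organised as follows. Section 2 collects the facts on stable integrals that we need and introduces discrete convolutions. Section 3 derives the maximal inequality from a smooth norm. In Section 4 we construct a Lyapunov functional from boundedness of the paths, and Section 5 contains the self-improvement. The general characterisation is Theorem \ref{thm:main} in Section 6. Section 7 treats analytic semigroups in Theorem \ref{thm:analytic} and gives the examples. A moment inequality is proved in the Appendix.

\section{Preliminaries}

\subsection{Stable integrals}

Let $U$ and $H$ be non-trivial real separable Hilbert spaces, and fix $T>0$ and $\alpha\in(1,2)$. Let $L$ be a cylindrical L\'evy process in $U$, relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions, with $\E[e^{iL(t)u}]=\exp(-t\norm{u}^\alpha)$. Its cylindrical L\'evy measure is denoted by $\lambda$. A predictable process $G$ with values in the Hilbert--Schmidt operators $\mathcal L_2(U,H)$ is stochastically integrable if and only if
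\[
I(G):=\int_0^T\norm{G(s)}_{\mathcal L_2}^\alpha\dd s<\infty\quad\text{a.s.};
\]
see \cite{BR}. The letter $C$ denotes constants whose value may change. We use the following results on $Y:=\int_0^\cdot G\dd L$.
\begin{itemize}
\item[(I1)] $\E[\sup_{t\le T}\norm{Y(t)}]\le C(\E[I(G)])^{1/\alpha}$; see \cite[Co.\ 3]{KR}.
\item[(I2)] $Y$ is a purely discontinuous local martingale, and the compensator of its jump measure is $(\lambda\circ G(s)^{-1})({\rm d}h)\dd s$; see \cite[Le.\ 2.3, Th.\ 3.5, Pr.\ 4.1]{BRT}.
\item[(I3)] For $\Phi\in\mathcal L_2(U,H)$, the measure $\lambda\circ\Phi^{-1}$ is symmetric and gives mass at most $Cr^{-\alpha}\norm{\Phi}_{\mathcal L_2}^\alpha$ to $\{\norm{h}>r\}$; see \cite[Se.\ 2.1]{BRT}.
\item[(I4)] If $\Psi(t,s)$ is jointly measurable, predictable in $s$, and $\int_0^T\!\int_0^T\norm{\Psi}_{\mathcal L_2}^\alpha\dd t\dd s<\infty$ a.s., then integration with respect to ${\rm d}t$ and ${\rm d}L(s)$ can be interchanged; see \cite[Th.\ 2.4]{BRT}.
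\end{itemize}
Integrating the tail bound in (I3), we obtain for $p>\alpha$ and $r>0$ that
\begin{equation}\label{eq:small}
\int_{\{\norm{h}\le r\}}\norm{h}^p\,(\lambda\circ\Phi^{-1})({\rm d}h)\le Cr^{p-\alpha}\norm{\Phi}_{\mathcal L_2}^\alpha .
\end{equation}

\subsection{Semigroups and Lyapunov norms}

Let $S$ be a $C_0$-semigroup on $H$ with generator $A$.

\begin{Definition}
The semigroup $S$ is \emph{$\alpha$-regular} if, for every stochastically integrable $G$, the process $X_G$ in \eqref{eq:conv} has a modification with bounded paths on $[0,T]$.
\end{Definition}

\begin{Definition}
An equivalent norm $\normm{\cdot}$ on $H$ is a \emph{Lyapunov norm of order $p\in(1,2]$} for $S$ if there are constants $\omega$ and $K$ such that, for all $x,y\in H$ and $t\ge0$,
\begin{equation}\label{eq:lyapnorm}
\normm{S(t)x}\le e^{\omega t}\normm{x},\qquad
\normm{x+y}^p+\normm{x-y}^p\le2\normm{x}^p+K\normm{y}^p .
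\end{equation}
\end{Definition}

If $S(t)$ and $G(s)$ are replaced by $e^{-\omega t}S(t)$ and $e^{-\omega s}G(s)$, then $X_G(t)$ is multiplied by $e^{-\omega t}$. Hence both definitions, as well as the maximal inequality \eqref{eq:max} below, are invariant under this rescaling. We may therefore assume that $\norm{S(t)}\le M$ for all $t\ge0$, where $M\ge1$. The norm $|x|:=\sup_{t\ge0}\norm{S(t)x}$ then satisfies
\[
\norm{x}\le|x|\le M\norm{x},\qquad |S(t)x|\le|x|.
\]

\subsection{Chains}

A \emph{chain} of length $N\ge0$ consists of a filtration $(\G_k)_{k=0}^N$ and the following random variables:
\begin{itemize}
\item real variables $\xi_1,\dots,\xi_N$, where $\xi_k$ is $\G_k$-measurable and independent of $\G_{k-1}$;
\item steps $y_1,\dots,y_N$ in $H$ and times $0\le t_1\le\dots\le t_{N+1}\le T/2$, where $y_k$ and $t_k$ are $\G_{k-1}$-measurable and take finitely many values.
\end{itemize}
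For $0\le l\le k\le N$ we define
\[
Z_{l,k}:=\sum_{i=l+1}^kS(t_{k+1}-t_i)\xi_iy_i,\qquad Z_k:=Z_{0,k},
\]
so that $Z_k=S(t_{k+1}-t_{l+1})Z_l+Z_{l,k}$. The time $t_{k+1}$ may depend on $\xi_k$, and thus $Z_k$ need not be centred.

In a \emph{sign chain}, the probability space is finite and the $\xi_k$ are symmetric signs. In a \emph{stable chain}, the $\xi_k$ have characteristic function $\exp(-|u|^\alpha)$ and $\G_k=\sigma(\xi_1,\dots,\xi_k)$. Both classes are preserved by three operations: replacing steps by zero predictably; conditioning on $\G_l$ and discarding the first $l$ steps; and stopping at a stopping index $\sigma$, which means passing to $y_k\one_{\{k\le\sigma\}}$ and $t_{k\wedge(\sigma+1)}$. We set
\[
\gamma_N:=\sup\big\{\E|Z_N|:\ \text{sign chains of length $N$ with }\norm{y_k}\le1\text{ for all }k\big\}.
\]
The sequence $(\gamma_N)_{N\ge1}$ is non-decreasing, and $1\le\gamma_N\le MN$.

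\section{Maximal inequality}

In this section, we apply the method of \cite{BRT} to the functional $\normm{\cdot}^p$. As this functional need not be twice differentiable, we truncate the small jumps and use the compensator directly. Related estimates for Poisson integrals and differentiable norms appear in \cite{ZBH}.

\begin{Thm}\label{thm:max}
Suppose that $S$ has a Lyapunov norm of order $p>\alpha$. Then $X_G$ has a c\`adl\`ag modification for every stochastically integrable $G$, and
\begin{equation}\label{eq:max}
P\Big(\sup_{t\le T}\norm{X_G(t)}>a\Big)\le Ca^{-\alpha}\,\E[I(G)]\qquad\text{for all }a>0,
\end{equation}
with $C$ independent of $G$.
\end{Thm}

\begin{proof}
By rescaling we can take $\omega=0$ in \eqref{eq:lyapnorm}. By stopping $\int_0^\cdot\norm{G}_{\mathcal L_2}^\alpha\dd s$ we can assume that $\Lambda:=\E[I(G)]<\infty$. For $r>0$ define the c\`adl\`ag processes
\[
Y^r(t):=\sum_{s\le t}\Delta Y(s)\one_{\{\norm{\Delta Y(s)}>r\}},\qquad
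X^r(t):=\sum_{s\le t}S(t-s)\Delta Y^r(s).
\]

\textit{Step 1:} Let $0<r<\rho$ and $W:=X^r-X^\rho$. This process has finitely many jumps, and $\normm{W}$ does not increase between them. Consequently,
\[
\normm{W(t)}^p\le\sum_{s\le t}\big(\normm{W(s-)+\Delta W(s)}^p-\normm{W(s-)}^p\big).
\]
Let $\sigma:=\inf\{t:\normm{W(t)}>a\}\wedge T$. Up to time $\sigma$ the summands are bounded, and their number is integrable by (I2) and (I3). We may therefore pass to the compensator. Its symmetry, together with \eqref{eq:lyapnorm} and \eqref{eq:small}, gives
\[
\E\big[\normm{W(\sigma)}^p\big]\le\frac K2\,\E\left[\int_0^T\!\!\int_{\{r<\norm{h}\le\rho\}}\normm{h}^p\,(\lambda\circ G(s)^{-1})({\rm d}h)\dd s\right]\le C\rho^{p-\alpha}\Lambda .
\]
It follows that
\begin{equation}\label{eq:cauchy}
P\Big(\sup_{t\le T}\norm{X^r(t)-X^\rho(t)}>a\Big)\le Ca^{-p}\rho^{p-\alpha}\Lambda .
\end{equation}
Hence, as $r\to0$, the processes $X^r$ converge uniformly in probability to a c\`adl\`ag process $X$. The process $X^a$ vanishes unless $Y$ has a jump larger than $a$, and this event has probability at most $Ca^{-\alpha}\Lambda$. Choosing $\rho=a$ in \eqref{eq:cauchy} shows that $X$ satisfies \eqref{eq:max}.

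\textit{Step 2:} We identify $X$ with $X_G$. By (I2) and (I3), $Y^r$ is a martingale, and so $Y-Y^r$ is a purely discontinuous local martingale. Doob's inequality and \eqref{eq:small} yield $\E[\sup_t\norm{Y(t)-Y^r(t)}^2]\le Cr^{2-\alpha}\Lambda$. Let $R:=({\rm Id}-A)^{-1}$. Since $\int_u^tARS(t-s)\dd s=RS(t-u)-R$, we have
\[
RX^r(t)=RY^r(t)+\int_0^tARS(t-s)Y^r(s)\dd s .
\]
By (I4), the same identity holds a.s.\ with $X_G$ and $Y$ in place of $X^r$ and $Y^r$. Letting $r\to0$ gives $RX(t)=RX_G(t)$ a.s., and $R$ is injective.
\end{proof}

\section{Construction of a Lyapunov functional}

For a function $V\colon[0,T/2]\times H\to\R$ we write
\[
\delta V(t,x;z):=V(t,x+z)+V(t,x-z)-2V(t,x).
\]
If $V(t,\cdot)$ is convex, then $\delta V$ is non-negative, even and convex in $z$. The aim of this section is the following converse to the Lyapunov approach.

\begin{Thm}\label{thm:V}
If $S$ is $\alpha$-regular, then there are a function $V\colon[0,T/2]\times H\to\R$ and constants $K,K'$ with the following properties.
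\begin{itemize}
\item[{\rm(V1)}] $V(t,\cdot)$ is convex and $M$-Lipschitz, and $\norm{x}\le V(t,x)\le M\norm{x}+K$.
\item[{\rm(V2)}] $V(t+s,S(s)x)\le V(t,x)$ whenever $0\le t\le t+s\le T/2$.
\item[{\rm(V3)}] For all $t$, $x$, $D\in\mathbb N$ and $z_1,\dots,z_D\in H$,
\[
\sum_{j=1}^D2^{-j}\,\delta V(t,x;z_j)\le K'\Big(\sum_{j=1}^D2^{-2j/\alpha}\norm{z_j}^2\Big)^{\alpha/2}.
\]
\end{itemize}
\end{Thm}

We first turn boundedness of the paths into a uniform estimate for stable chains.

\begin{Lemma}\label{le:prob}
If $S$ is $\alpha$-regular, there is $c>0$ such that $P(|Z_N|>c)\le1/4$ for every stable chain with $\sum_k\norm{y_k}^\alpha\le2$.
\end{Lemma}

\begin{proof}
The predictable processes $G$ with $I(G)\in L^\infty(\Omega)$ form a Banach space under the norm $\norm{I(G)}_\infty^{1/\alpha}$. For a random time $\tau$ with finitely many values in $[0,T]$, the linear map $G\mapsto X_G(\tau)$ is continuous from this space to $L^0(\Omega,H)$ by (I1). For fixed $G$, all variables $\norm{X_G(\tau)}$ are dominated by the essential supremum of the family $\norm{X_G(t)}$, $t\le T$, which is a.s.\ finite by assumption. The Banach--Steinhaus theorem \cite[Th.\ 2.6]{Ru} shows that these maps are equicontinuous. Thus, there is $c$ such that
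\begin{equation}\label{eq:BS}
P(|X_G(\tau)|>c)\le1/4\qquad\text{for all such $\tau$ and all $G$ with }I(G)\le2 .
\end{equation}

Now take a stable chain as in the statement, and view $y_k$ and $t_k$ as functions of $\xi_1,\dots,\xi_{k-1}$. Fix a unit vector $u\in U$, set $\ell(t):=L(t)u$, and let $0<\eta\le T/(2N)$. We realise the chain recursively by
\[
\sigma_k:=t_k+(k-1)\eta,\qquad\xi_k:=\eta^{-1/\alpha}\big(\ell(\sigma_k+\eta)-\ell(\sigma_k)\big).
\]
The $\sigma_k$ are stopping times with finitely many values and $\sigma_{k+1}\ge\sigma_k+\eta$. Hence the $\xi_k$ are independent and have the required law. Define
\[
G:=\eta^{-1/\alpha}\sum_{k=1}^N\one_{(\sigma_k,\sigma_k+\eta]}\langle u,\cdot\rangle y_k,\qquad\tau:=t_{N+1}+N\eta .
\]
Then $I(G)=\sum_k\norm{y_k}^\alpha\le2$ and
\[
X_G(\tau)-Z_N=\sum_{k=1}^NS(t_{N+1}-t_k)\,\eta^{-1/\alpha}\int_{\sigma_k}^{\sigma_k+\eta}\big(S(t_k+N\eta-s)-{\rm Id}\big)y_k\dd\ell(s).
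\]
By (I1), the expected norm of this difference is at most $CN\max_y\sup_{s\le N\eta}\norm{S(s)y-y}$, where $y$ runs through the finitely many values of the steps. This tends to zero as $\eta\to0$, while the law of $Z_N$ does not depend on $\eta$. The claim follows from \eqref{eq:BS}.
\end{proof}

\begin{Lemma}\label{le:mean}
If $S$ is $\alpha$-regular, there is $K$ such that every stable chain satisfies
\[
\E|Z_N|\le K+K\,\E\Big[\sum_{k}\norm{y_k}^\alpha\Big].
\]
\end{Lemma}

\begin{proof}
Let $\Lambda:=\E[\sum_k\norm{y_k}^\alpha]$. The steps with $\norm{y_k}>1$ contribute at most $M\,\E|\xi_1|\,\Lambda$, so we may assume $\norm{y_k}\le1$. We divide the chain into consecutive epochs. An epoch starting after index $l$ ends at the first $k>l$ for which
\[
|Z_{l,k}|>c,\qquad\text{or}\qquad\sum_{i=l+1}^k\norm{y_i}^\alpha\ge1,\qquad\text{or}\qquad k=N.
\]
Let $\nu$ be the number of epochs. Given its past, each epoch is a stable chain to which Lemma \ref{le:prob} applies. It therefore ends for the first reason with conditional probability at most $1/4$. At most $1+\sum_k\norm{y_k}^\alpha$ epochs end for another reason. Hence $\E[\nu]\le\frac14\E[\nu]+1+\Lambda$.

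At the end of an epoch we have $|Z_{l,k}|\le c+M\norm{\xi_ky_k}$. As $S$ is contractive for $|\cdot|$, this gives
\[
|Z_N|\le(c+M)\nu+M\sum_k\norm{\xi_ky_k}\one_{\{\norm{\xi_ky_k}>1\}} .
\]
Since $P(|\xi_1|>a)\le Ca^{-\alpha}$, the expectation of the last sum is at most $C\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
With $K$ from Lemma \ref{le:mean}, define
\[
V(t,x):=\sup\,\E\Big[\norm{S(t_{N+1}-t)x+Z_N}-K\sum_k\norm{y_k}^\alpha\Big],
\]
where the supremum is taken over all stable chains with $t_1\ge t$. Each function of $x$ in the supremum is convex and $M$-Lipschitz. The chain of length zero with $t_1=t$ gives the lower bound in (V1), and Lemma \ref{le:mean} gives the upper bound. A chain which is admissible for $(t+s,S(s)x)$ is admissible for $(t,x)$ with the same value, which proves (V2).

Let $(B_i)$ be a finite Borel partition of $\R$ into sets of positive stable measure, and let $b_i:=\E[\xi_1\,|\,\xi_1\in B_i]$. We claim that
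\begin{equation}\label{eq:step}
\sum_iP(\xi_1\in B_i)\,V(t,x+b_iy)\le V(t,x)+K\norm{y}^\alpha\qquad\text{for all }y\in H.
\end{equation}
Indeed, make the step $y$ at time $t$. On $\{\xi_1\in B_i\}$, continue with a chain driven by $\xi_2,\xi_3,\dots$ which is almost optimal for $(t,x+b_iy)$; zero steps can be appended to make the lengths equal. By Jensen's inequality, replacing $\xi_1$ by $b_i$ on this event does not increase the expected norm. This proves \eqref{eq:step}.

Choose $0<a_1<a_2<\cdots$ with $P(\xi_1>a_j)=2^{-j-1}$, and let $b_j$ now denote the conditional mean of $\xi_1$ on $(a_j,a_{j+1}]$. The tail behaviour of stable laws gives $b_j\ge a_j\ge c_02^{j/\alpha}$ for some $c_0>0$. Apply \eqref{eq:step} to the partition formed by the sets $\pm(a_j,a_{j+1}]$ for $j\le D$ and the remaining set, on which the conditional mean is zero. We obtain
\[
\sum_{j=1}^D2^{-j-2}\,\delta V(t,x;b_jy)\le K\norm{y}^\alpha .
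\]
Insert $y=\sum_j\varepsilon_jz_j/b_j$, where the $\varepsilon_j$ are independent symmetric signs, and take expectations. Conditioning on $\varepsilon_j$, Jensen's inequality gives $\E[\delta V(t,x;b_jy)]\ge\delta V(t,x;z_j)$. Moreover, $\E\norm{y}^\alpha\le(\sum_jb_j^{-2}\norm{z_j}^2)^{\alpha/2}$. This is (V3).
\end{proof}

\section{Self-improvement}

If $\norm{z_j}\le2^{j/\alpha}$, then (V3) bounds each term on its left hand side by a constant, but it bounds the average of the $D$ terms by a multiple of $D^{\alpha/2-1}$. In this section, we convert this gain into an improved exponent.

\begin{Thm}\label{thm:improve}
If there is a function $V$ satisfying {\rm(V1)--(V3)}, then $\gamma_N\le CN^\theta$ for some $\theta<1/\alpha$ and all $N\geq 1$.
\end{Thm}

The next lemma bounds the increase of $V$ over a part of a chain by a single second difference at its end point. The idea is that $Z_{l,k}$ becomes a martingale sum once it is transported by $S$ to a deterministic time.

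\begin{Lemma}\label{le:window}
Let $V$ satisfy {\rm(V1)} and {\rm(V2)}. For a sign chain with $\norm{y_i}\le\eta$ for all $i$, set $V_k:=V(t_{k+1},Z_k)$. Then, for $0\le l\le k\le N$,
\[
\E[V_k-V_l]\le\E\big[\delta V(t_{k+1},Z_k;2Z_{l,k})\big]+4M^2\eta\sqrt{k-l}.
\]
\end{Lemma}

\begin{proof}
After conditioning on $\G_l$, we can assume that $t_{l+1}$ and $Z_l$ are deterministic. Write $\tau:=t_{k+1}$, $x:=Z_k$ and $z:=Z_{l,k}$. By (V2), the function
\[
\psi(a):=V_l-V\big(a,S(a-t_{l+1})Z_l\big),\qquad a\in[t_{l+1},T/2],
\]
is non-negative and non-decreasing. Since $x-z=S(\tau-t_{l+1})Z_l$, we have
\begin{equation}\label{eq:mid}
V(\tau,x-z)=V_l-\psi(\tau).
\end{equation}

\textit{Step 1:} We round $\tau$ up to a quantile. For $m\ge1$, let $a_m$ be the smallest value of $\tau$ with $P(\tau>a_m)\le2^{-m}$. Then $P(\tau\ge a_m)>2^{-m}$. Let $\mu$ be the first index $m$ with $\tau\le a_m$, and set $\bar\tau:=a_\mu$. We have $\bar\tau\ge\tau$ and $P(\mu\ge m)\le2^{1-m}$. If $a\le\max\tau$ and $m$ is the first index with $a_m\ge a$, then
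\[
P(\bar\tau\ge a)=P(\mu\ge m)\le2P(\tau\ge a_m)\le2P(\tau\ge a).
\]
As $\psi$ is non-negative and non-decreasing, it follows that
\begin{equation}\label{eq:psi}
\E[\psi(\bar\tau)]\le2\,\E[\psi(\tau)].
\end{equation}

\textit{Step 2:} On $\{\mu=m\}$, the vector $S(\bar\tau-\tau)z$ equals
\[
W_m:=\sum_{i=l+1}^k\one_{\{t_i\le a_m\}}S(a_m-t_i)\xi_iy_i .
\]
This is a sum of martingale differences, and so $\E\norm{W_m}^2\le M^2\eta^2(k-l)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:killed}
\E\norm{S(\bar\tau-\tau)z}\le\sum_{m\ge1}2^{(1-m)/2}M\eta\sqrt{k-l}\le4M\eta\sqrt{k-l}.
\end{equation}

\textit{Step 3:} By (V2) and the Lipschitz property,
\[
V(\tau,x-2z)\ge V\big(\bar\tau,S(\bar\tau-\tau)(x-2z)\big)\ge V_l-\psi(\bar\tau)-M\norm{S(\bar\tau-\tau)z}.
\]
Together with \eqref{eq:mid}, this yields
\[
\delta V(\tau,x-z;z)\ge V_k-V_l+2\psi(\tau)-\psi(\bar\tau)-M\norm{S(\bar\tau-\tau)z}.
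\]
Subtracting a supporting affine function at $0$ from the convex function $r\mapsto V(\tau,x+rz)$, we obtain a function $f\ge0$ with $f(0)=0$. Therefore,
\[
\delta V(\tau,x-z;z)=f(-2)-2f(-1)\le f(-2)+f(2)=\delta V(\tau,x;2z).
\]
Taking expectations and using \eqref{eq:psi} and \eqref{eq:killed} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:improve}]
\textit{Step 1:} Let $n=2^D$ and $N=nm$ with $D,m\in\mathbb N$, and consider a sign chain of length $N$ with $\norm{y_k}\le\eta$. In $V_k$, $Z_k$, $t_{k+1}$ and $Z_{l,k}$, we replace an index $k$ or $l$ by $0$ if it is negative and by $N$ if it exceeds $N$. For each $j\le D$, a telescoping sum shows that
\[
V_N-V_0=2^{-j}\sum_{i=1}^{2n}\big(V_{im}-V_{(i-2^j)m}\big).
\]
We apply Lemma \ref{le:window} to each summand and average over $j$. With $z_{i,j}:=Z_{(i-2^j)m,\,im}$, this gives
\[
\E[V_N-V_0]\le\frac1D\sum_{i=1}^{2n}\E\Big[\sum_{j=1}^D2^{-j}\,\delta V(t_{im+1},Z_{im};2z_{i,j})\Big]+8nM^2\eta\sqrt N .
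\]
For fixed $i$, all second differences are taken at the same point, and so (V3) applies. Lemma \ref{le:moment} with $p=\infty$ gives $\E\norm{z_{i,j}}^2\le C\eta^2\gamma_{2^jm}^2$. By (V1), we have $V_0\le K$ and $V_N\ge|Z_N|/M$. Using Jensen's inequality and taking the supremum over all chains, we arrive at
\begin{equation}\label{eq:rec}
\frac{\eta\gamma_N}{M}\le K+C\,\frac nD\,\eta^\alpha\Big(\sum_{j=1}^D2^{-2j/\alpha}\gamma_{2^jm}^2\Big)^{\alpha/2}+8nM^2\eta\sqrt N ,
\end{equation}
where $C$ does not depend on $D$, $m$ or $\eta$.

\textit{Step 2:} Assume for a contradiction that $\gamma_N/N^\theta$ is unbounded for every $\theta<1/\alpha$. Fix $D$, and choose $\theta\in(1/2,1/\alpha)$ with $D(1/\alpha-\theta)\le1$. Since $(\gamma_N)$ is monotone, $\gamma_N/N^\theta$ is unbounded along the powers of two. Thus, there are arbitrarily large powers of two $N=nm$ at which this ratio exceeds its values at all smaller powers of two. For these $N$ we have $\gamma_N\ge N^\theta$ and
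\[
\gamma_{2^jm}\le(2^j/n)^\theta\gamma_N\le2\,(2^j/n)^{1/\alpha}\gamma_N\qquad\text{for all }j\le D .
\]
Choose $\eta:=M(K+1)/\gamma_N$ in \eqref{eq:rec}, and let $N\to\infty$ along these values. The last term tends to zero because $\theta>1/2$. We obtain
\[
K+1\le K+C\big(M(K+1)\big)^\alpha D^{\alpha/2-1}.
\]
As $\alpha<2$, this is false for large $D$.
\end{proof}

\section{Characterisation of path regularity}

We can now state the first main result.

\begin{Thm}\label{thm:main}
For a $C_0$-semigroup $S$ on $H$ and $\alpha\in(1,2)$, the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $S$ is $\alpha$-regular;
\item[{\rm(b)}] for every stochastically integrable $G$, the process $X_G$ has a c\`adl\`ag modification, and \eqref{eq:max} holds with a constant independent of $G$;
\item[{\rm(c)}] $S$ has a Lyapunov norm of some order $p>\alpha$.
\end{itemize}
\end{Thm}

It remains to pass from the growth of $\gamma_N$ to a norm. The following lemma adapts the construction in \cite{Pi}, which corresponds to the identity semigroup.

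\begin{Lemma}\label{le:renorm}
If $\gamma_N\le CN^\theta$ for all $N\geq 1$, then $S$ has a Lyapunov norm of every order $p\in(1,2]$ with $p\theta<1$.
\end{Lemma}

\begin{proof}
\textit{Step 1:} Consider a sign chain with $\sum_k\norm{y_k}^p\le1$. For $j\ge0$, at most $n_j:=\lfloor2^{(j+1)p}\rfloor$ steps satisfy $2^{-j-1}<\norm{y_k}\le2^{-j}$. After appending zero steps at the final time, we list these steps, followed by as many appended ones as necessary, by predictable indices $k_1<\dots<k_{n_j}$. They form a sign chain of length $n_j$ with the same final time. Its filtration is $\G_{k_1-1},\dots,\G_{k_{n_j}-1}$, followed by the final $\sigma$-algebra. Hence
\[
\E|Z_N|\le\sum_{j\ge0}2^{-j}\gamma_{n_j}=:B<\infty .
\]
By Lemma \ref{le:moment}, there is $K$ such that every sign chain satisfies
\begin{equation}\label{eq:typep}
2\,\E\norm{Z_N}^p\le K\,\E\Big[\sum_k\norm{y_k}^p\Big].
\end{equation}

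\textit{Step 2:} For $t\le T/2$ define
\[
F(t,x):=\sup\,\E\Big[\norm{S(t_{N+1}-t)x+Z_N}^p-K\sum_k\norm{y_k}^p\Big],
\]
where the supremum is taken over all sign chains with $t_1\ge t$. The function $F(t,\cdot)$ is convex, even and homogeneous of degree $p$. By \eqref{eq:typep}, it satisfies $\norm{x}^p\le F(t,x)\le2M^p\norm{x}^p$. Shifting chains in time shows that $F$ is non-increasing in $t$. The arguments for (V2) and \eqref{eq:step}, now with a sign as the first variable, give
\[
F(t+s,S(s)x)\le F(t,x),\qquad F(t,x+y)+F(t,x-y)\le2F(t,x)+2K\norm{y}^p .
\]
Consequently, $\normm{x}^p:=\int_0^{T/2}F(t,x)\dd t$ defines an equivalent norm which satisfies the second inequality in \eqref{eq:lyapnorm}. For $s\le T/2$, splitting the integral at $s$ yields
\[
\normm{S(s)x}^p\le2M^{2p}s\norm{x}^p+\int_0^{T/2-s}F(t,x)\dd t\le(1+Cs)\normm{x}^p .
\]
Iterating this estimate gives the first inequality in \eqref{eq:lyapnorm}.
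\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:max} shows that (c) implies (b), and (b) clearly implies (a). If (a) holds, then Theorems \ref{thm:V} and \ref{thm:improve} give $\gamma_N\le CN^\theta$ for some $\theta<1/\alpha$. We choose $p\in(\alpha,2]$ with $p\theta<1$ and apply Lemma \ref{le:renorm}.
\end{proof}

\begin{Corollary}\label{co:index}
Let $\alpha_S$ be the supremum of the orders of all Lyapunov norms for $S$, with $\alpha_S:=1$ if there is none. Then $S$ is $\alpha$-regular for $\alpha\in(1,2)$ if and only if $\alpha<\alpha_S$. In particular, $\alpha$-regularity does not depend on $T$, on $U$ or on the filtration.
\end{Corollary}

\section{Analytic semigroups}

In this section, we replace the existence of a norm by a condition on the orbits. For $q\ge1$, we say that $S^*$ has \emph{bounded $q$-variation} if there is a constant $C$ such that
\begin{equation}\label{eq:var}
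\sum_{i=1}^n\norm{S(s_i)^*h-S(s_{i-1})^*h}^q\le C\norm{h}^q
\end{equation}
for all $h\in H$, $n\in\mathbb N$ and $0\le s_0\le\dots\le s_n\le T$. This property is preserved if $q$ is increased or if $S(t)$ is multiplied by $e^{-\omega t}$.

\begin{Thm}\label{thm:analytic}
An analytic semigroup $S$ is $\alpha$-regular if and only if $S^*$ has bounded $q$-variation for some $q<\alpha/(\alpha-1)$. This condition is sufficient for every $C_0$-semigroup.
\end{Thm}

Sufficiency is proved by a dyadic decomposition of the kind used for Young integrals \cite{Yo}. For necessity, we use that the operators $S(a)-S(b)$ behave like projections onto disjoint blocks of a basis. This allows an argument modelled on the upper estimates for bases in uniformly smooth spaces; see \cite{Ja}. If $S$ is analytic, we enlarge $M$ so that $\norm{AS(t)}\le M/t$ for $0<t\le2T$.

\begin{Lemma}\label{le:block}
Let $S$ be analytic, let $0\le a=s_0\le\dots\le s_n=b\le T$, and let
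\begin{equation}\label{eq:z}
z=\sum_{i=1}^n\big(S(s_{i-1})-S(s_i)\big)y_i,\qquad\norm{y_i}\le1 .
\end{equation}
Then $\norm{S(a)z-z}\le4M^3$ and $\norm{S(b)z}\le M$.
\end{Lemma}

\begin{proof}
The first claim is trivial if $a=0$, and the second if $b=0$. Otherwise, we have $\norm{Az}\le\int_a^b\norm{A^2S(s)}\dd s\le4M^2/a$, and hence $\norm{S(a)z-z}\le Ma\norm{Az}\le4M^3$. Similarly, $\norm{S(b)z}\le\int_b^{2b}\norm{AS(s)}\dd s\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
\textit{Sufficiency:} We may assume $q>2$, so that $p:=q/(q-1)$ lies in $(\alpha,2)$. By duality, \eqref{eq:var} implies
\begin{equation}\label{eq:upper}
\Big\lVert\sum_i\big(S(a_i)-S(b_i)\big)x_i\Big\rVert\le C\Big(\sum_i\norm{x_i}^p\Big)^{1/p}
\end{equation}
for all $x_i\in H$ and non-overlapping intervals $[a_i,b_i]\subseteq[0,T]$. Consider a sign chain of length $N=2^J$ with $\norm{y_k}\le1$, and write $S_k:=S(t_{N+1}-t_k)$. For $0\le m<J$, let $\mathcal D_m$ be the partition of $\{1,\dots,N\}$ into $2^m$ intervals of equal length. Denote the left and right halves of $I\in\mathcal D_m$ by $I^-$ and $I^+$. Telescoping along the binary expansion of $k-1$ gives
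\[
Z_N=S_1\sum_{k=1}^N\xi_ky_k+\sum_{m=0}^{J-1}\sum_{I\in\mathcal D_m}\big(S_{\min I^+}-S_{\min I^-}\big)\sum_{k\in I^+}\xi_ky_k .
\]
For fixed $m$, we apply \eqref{eq:upper} pathwise. As $\E\norm{\sum_{k\in I^+}\xi_ky_k}^2\le2^{-m}N$, it follows that
\[
\E\norm{Z_N}\le M\sqrt N+C\sum_{m=0}^{J-1}2^{m/p}(2^{-m}N)^{1/2}\le CN^{1/p}.
\]
Thus, $\gamma_N\le CN^{1/p}$ for all $N$. Lemma \ref{le:renorm} and Theorem \ref{thm:main} show that $S$ is $\alpha$-regular.

\textit{Necessity:} By Theorem \ref{thm:main} and rescaling, there is a Lyapunov norm of order $p>\alpha$ with $\omega=0$. Let $v_n$ be the supremum of $\norm{z}$ over all vectors \eqref{eq:z} with $n$ terms. The sequence $(v_n)$ is non-decreasing, and by duality
\begin{equation}\label{eq:vn}
\sum_{i=1}^n\norm{S(s_i)^*h-S(s_{i-1})^*h}\le v_n\norm{h}.
\end{equation}

Split a vector \eqref{eq:z} with $nk$ terms into sums $z_1,\dots,z_n$ of $k$ consecutive terms, starting with the largest times, and let $x_j:=z_1+\dots+z_j$. If $b$ is the time which separates $x_j$ from $z_{j+1}$, then Lemma \ref{le:block} gives
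\[
\normm{x_j-z_{j+1}}\ge\normm{S(b)x_j-S(b)z_{j+1}}\ge\normm{x_j}-C .
\]
The second inequality in \eqref{eq:lyapnorm} now yields
\[
\normm{x_{j+1}}^p\le2\normm{x_j}^p+K\normm{z_{j+1}}^p-\normm{x_j-z_{j+1}}^p
\le\normm{x_j}^p+K\normm{z_{j+1}}^p+pC\normm{x_j}^{p-1}.
\]
Summing over $j$, we obtain $v_{nk}^p\le Cn(v_k^p+v_{nk}^{p-1})$, and therefore
\[
v_{nk}\le C\big(n^{1/p}v_k+n\big)
\]
with $C$ independent of $n$ and $k$. Let $\theta\in(1/p,1/\alpha)$, and fix $n\ge2$ with $Cn^{1/p}\le n^\theta$. Iteration along the powers of $n$ shows that $v_k\le C'k^\theta$ for all $k$.

By \eqref{eq:vn}, the $k$ largest increments of $S(\cdot)^*h$ along any partition have a sum of norms at most $v_{2k}\norm{h}$. Hence the $k$-th largest has norm at most $Ck^{\theta-1}\norm{h}$. This proves \eqref{eq:var} for every $q>1/(1-\theta)$, and $1/(1-\theta)<\alpha/(\alpha-1)$.
\end{proof}

We apply the criterion to multipliers with respect to a conditional decomposition, a source of examples which goes back to Baillon and Cl\'ement \cite{BC}. Fix $s\in(0,1/2)$ and set $q_s:=2/(1-2s)$. For an interval $I\subseteq\R$ define
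\[
[f]_I^2:=\int_I\int_I\frac{|f(x)-f(y)|^2}{|x-y|^{1+2s}}\dd x\dd y .
\]
Let $H$ be the homogeneous Sobolev space of all $f\in L^{q_s}(\R)$ with $\norm{f}:=[f]_\R<\infty$. It is a Hilbert space, and $\norm{f}_{L^{q_s}}\le C\norm{f}$; see \cite[Th.\ 6.5]{DPV}.

\begin{Proposition}\label{pr:example}
The formula $(Q(t)f)(x):=\exp(-te^x)f(x)$ defines a bounded analytic semigroup on $H$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] The adjoint semigroup $Q^*$ is $\alpha$-regular if and only if $\alpha<2/(1+2s)$.
\item[{\rm(ii)}] The semigroup $Q$ is $\alpha$-regular for all $\alpha\in(1,2)$, but it is not quasi-contractive for any equivalent scalar product.
\end{itemize}
\end{Proposition}

\begin{proof}
For a bounded interval $I$, the fractional Hardy inequality \cite[Th.\ 1.4.4.4]{Gr} and scaling give
\[
\int_I\frac{|f(x)|^2}{{\rm dist}(x,\partial I)^{2s}}\dd x\le C\big([f]_I^2+|I|^{-2s}\norm{f}_{L^2(I)}^2\big).
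\]
By H\"older's inequality, $|I|^{-2s}\norm{f}^2_{L^2(I)}\le\norm{f}^2_{L^{q_s}(I)}$. It follows that
\begin{equation}\label{eq:ind}
\norm{\one_If}\le C\big([f]_I+\norm{f}_{L^{q_s}(I)}\big),
\end{equation}
and Fatou's lemma extends this to half-lines. In particular, $r\mapsto\one_{(-\infty,\log r)}f$ is bounded and continuous in $H$, and it converges to $f$ as $r\to\infty$. The representation
\[
Q(z)f=\int_0^\infty ze^{-zr}\one_{(-\infty,\log r)}f\dd r,\qquad{\rm Re}\,z>0,
\]
shows that $Q$ is a bounded analytic $C_0$-semigroup. It also gives, for $0\le s_0\le\dots\le s_n$,
\begin{equation}\label{eq:mix}
\big(Q(s_{i-1})-Q(s_i)\big)f=\int_0^\infty e^{-r}\one_{I_i(r)}f\dd r,\qquad I_i(r):=\big[\log(r/s_i),\log(r/s_{i-1})\big),
\end{equation}
where $r/0:=\infty$. For each $r$, the intervals $I_i(r)$ are disjoint.

(i) As $q_s\ge2$, \eqref{eq:ind} implies $\sum_i\norm{\one_{I_i}f}^{q_s}\le C\norm{f}^{q_s}$ for disjoint intervals $I_i$. By \eqref{eq:mix} and Minkowski's inequality, $Q$ has bounded $q_s$-variation. Conversely, let $f=\one_{(0,n)}$, so that $\norm{f}=cn^{1/q_s}$ for a constant $c$. For $1\le i\le n$, the function $(Q(Te^{-i})-Q(Te^{1-i}))f$ is bounded below on $(i-1,i)$ by a positive constant independent of $i$ and $n$. Its norm in $L^{q_s}$, and hence in $H$, is therefore bounded below as well. Bounded $q$-variation then forces $n\le Cn^{q/q_s}$, that is, $q\ge q_s$. By Theorem \ref{thm:analytic}, $Q^*$ is $\alpha$-regular if and only if $q_s<\alpha/(\alpha-1)$, which is the claim.

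(ii) If the functions $f_i$ vanish outside disjoint sets, then for given $x,y$ at most two of the differences $f_i(x)-f_i(y)$ are non-zero. Hence $\norm{\sum_if_i}^2\le2\sum_i\norm{f_i}^2$. Together with \eqref{eq:ind} and \eqref{eq:mix}, this gives \eqref{eq:upper} for $Q$ with $p=2$. By duality, $Q^*$ has bounded $2$-variation, and Theorem \ref{thm:analytic} applies for every $\alpha\in(1,2)$. If $Q$ were quasi-contractive for an equivalent scalar product, then the dual norm would be a Lyapunov norm of order $2$ for $Q^*$. This contradicts (i) and Theorem \ref{thm:main}.
\end{proof}

\begin{Remark}
The strict inequality in Theorem \ref{thm:analytic} cannot be relaxed. For $\alpha=2/(1+2s)$, the adjoint of $S=Q^*$ has bounded $\alpha/(\alpha-1)$-variation, yet $S$ is not $\alpha$-regular. The Gaussian case $\alpha=2$ is not covered by our arguments, since the factor $D^{\alpha/2-1}$ then gives no gain. In particular, we do not know whether bounded $2$-variation of $S^*$ suffices for the Brownian maximal inequality.
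\end{Remark}

\section{Appendix}

The following lemma is an instance of Burkholder's good-$\lambda$ method \cite{Bu}. For a chain and $p\in(1,\infty]$, let $\Lambda_k$ be the $\ell^p$-norm of $(\norm{y_1},\dots,\norm{y_k})$.

\begin{Lemma}\label{le:moment}
Let $B\ge1$ be such that $\E|Z_N|\le B$ for all sign chains of length $N$ with $\Lambda_N\le1$. Then, for every $r\in[1,2]$, all sign chains of length at most $N$ satisfy
\[
\E|Z_N|^r\le(CB)^r\,\E[\Lambda_N^r],
\]
where shorter chains are extended by zero steps and $C$ depends only on $M$.
\end{Lemma}

\begin{proof}
Set $Z^*:=\max_k|Z_k|$ and $\epsilon:=1/(18MB)$. For $a>0$, let $l$ be the first index with $|Z_l|>a$. On $\{Z^*>3a,\ \Lambda_N\le\epsilon a\}$ we have $|Z_l|\le a+M\epsilon a\le2a$, and hence $|Z_{l,k}|>a$ for some $k>l$.

Given $\G_l$, consider the steps $y_k\one_{\{\Lambda_k\le\epsilon a\}}$ for $k>l$, and stop this chain as soon as its value exceeds $a$ in the norm $|\cdot|$. By assumption, its final value has expected norm at most $B\epsilon a$. Markov's inequality gives
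\[
P(Z^*>3a)\le B\epsilon\,P(Z^*>a)+P(\Lambda_N>\epsilon a).
\]
Integrating against $ra^{r-1}\dd a$, we obtain
\[
3^{-r}\E[(Z^*)^r]\le B\epsilon\,\E[(Z^*)^r]+\epsilon^{-r}\E[\Lambda_N^r].
\]
Since $Z^*$ is bounded and $B\epsilon\le3^{-r}/2$, the first term on the right can be absorbed.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} J.-B. Baillon and Ph. Cl\'ement. Examples of unbounded imaginary powers of operators. \emph{J. Funct. Anal.} 100 (1991), 419--434.
\bibitem{BR} G. Bod\'o and M. Riedle. Stochastic integration with respect to canonical $\alpha$-stable cylindrical L\'evy processes. \emph{Electron. J. Probab.} 27 (2022).
\bibitem{BRT} G. Bod\'o, M. Riedle and O. T\'ybl. SPDEs driven by standard symmetric $\alpha$-stable cylindrical L\'evy processes: existence, Lyapunov functionals and It\^o formula. arXiv preprint, February 2024.
\bibitem{Bu} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19--42.
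\bibitem{CCFM} S. Cambronero, D. Campos, C. A. Fonseca-Mora and D. Mena. Markov property and path regularity for the solutions to SPDEs driven by cylindrical-martingale valued measures. arXiv:2606.12381, 2026.
\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci. Hitchhiker's guide to the fractional Sobolev spaces. \emph{Bull. Sci. Math.} 136 (2012), 521--573.
\bibitem{Gr} P. Grisvard. \emph{Elliptic Problems in Nonsmooth Domains.} Pitman, 1985.
\bibitem{HS} E. Hausenblas and J. Seidler. Stochastic convolutions driven by martingales: maximal inequalities and exponential integrability. \emph{Stoch. Anal. Appl.} 26 (2008), 98--119.
\bibitem{Ja} R. C. James. Super-reflexive spaces with bases. \emph{Pacific J. Math.} 41 (1972), 409--419.
\bibitem{KR} T. Kosmala and M. Riedle. Stochastic evolution equations driven by cylindrical stable noise. \emph{Stochastic Process. Appl.} 149 (2022), 278--307.
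\bibitem{Ko} P. Kotelenez. A submartingale type inequality with applications to stochastic evolution equations. \emph{Stochastics} 8 (1982), 139--151.
\bibitem{MP} B. Maurey and G. Pisier. S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach. \emph{Studia Math.} 58 (1976), 45--90.
\bibitem{NV} J. van Neerven and M. Veraar. Maximal estimates for stochastic convolutions in $2$-smooth Banach spaces and applications to stochastic evolution equations. arXiv:2006.08325, 2020.
\bibitem{Pi} G. Pisier. Martingales with values in uniformly convex spaces. \emph{Israel J. Math.} 20 (1975), 326--350.
\bibitem{Ru} W. Rudin. \emph{Functional Analysis.} 2nd edition, McGraw-Hill, 1991.
\bibitem{VW} M. Veraar and J. van Winden. No free lunch for continuity of stochastic convolutions. arXiv:2609.12688, 2026.
\bibitem{Yo} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.
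\bibitem{ZBH} J. Zhu, Z. Brze\'zniak and E. Hausenblas. Maximal inequalities for stochastic convolutions driven by compensated Poisson random measures in Banach spaces. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 937--956.
\end{thebibliography}

\end{document}
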